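# On the lifetime of Killing orbits in vacuum space-times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the lifetime of every orbit of a Killing vector field in a maximal globally hyperbolic vacuum space-time from a Hamiltonian system on the cotangent bundle of a Cauchy surface. This gives a necessary and sufficient condition for completeness which involves only the initial data. We then show that there is always a smooth vacuum extension in which almost every orbit is complete. In particular, all Killing fields of an inextendible globally hyperbolic vacuum space-time are complete. Nothing is assumed about the asymptotics of the data or the causal character of the field.

## 1 Introduction

A Killing vector field is the infinitesimal form of a symmetry. Global arguments in general relativity usually need the symmetry itself, that is, a one-parameter group of isometries, and this exists only if the orbits of the field are complete. We consider two questions:

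1. *Can completeness be decided from the initial data alone?*
2. *When it fails, can the space-time be enlarged so that the orbits continue?*

The natural setting is the maximal globally hyperbolic development $(M,g)$ of vacuum data $(\Sigma,\gamma,K)$ [5]. Chruściel [6] proved that a Killing field is complete in $M$ if and only if its orbits through $\Sigma$ exist for a uniform time. To verify this condition one needs information about the size of $M$. He verified it for compact data and, by means of the boost theorem, for asymptotically flat data and for exteriors of non-degenerate black holes. An electrovacuum version is given in [7]. In [8, Section 4] it is noted that degenerate black holes are not covered. It is also stated there that completeness propagates from the asymptotic region to a globally hyperbolic domain of outer communications.

Two other results are related to ours. Killing fields of geodesically complete manifolds are complete [14, Chapter 9]; see [9] for a variant using only causal geodesics. In the opposite direction, Caponio, Javaloyes and Sánchez [3] start from a complete Killing field transverse to a spacelike slice. They show that the slice is Cauchy exactly when an associated wind Riemannian structure is complete.

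Our space-times are smooth, connected, Hausdorff, second countable and time-oriented, of dimension $n+1\ge4$. Cauchy surfaces are smooth and spacelike. *Vacuum* means $\mathrm{Ric}=\lambda g$ with $\lambda$ constant. We allow homothetic as well as Killing fields:
$$\mathcal L_Xg=2cg,\qquad c\in\mathbb R. \tag{1.1}$$
Since $\mathcal L_X\mathrm{Ric}=0$, we have $c\lambda=0$. The flow of $X$ is denoted by $\phi_s$, and $(t_-(p),t_+(p))$ is the maximal interval on which $\phi_s(p)$ is defined.

Along $\Sigma$ write $X=Ne_0+Y$, where $e_0$ is the future unit normal and $Y$ is tangent to $\Sigma$. On $T^*\Sigma\setminus0$ consider the Hamiltonian
$$H(x,\xi)=\xi(Y)-N|\xi|_\gamma . \tag{1.2}$$
A *light ray* is an unparametrized inextendible null geodesic. A light ray $\ell$ crosses $\Sigma$ once, and its future tangent $k$ there determines $\xi=g(k,\cdot)|_{T\Sigma}$ up to a positive factor. Every non-zero covector arises in this way. Let $(\tau_-(\ell),\tau_+(\ell))$ be the maximal interval of existence of the solution of Hamilton's equations starting at $\xi$. By homogeneity of $H$, it does not depend on the factor.

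**Theorem 1.1.** *Let $(M,g)$ be a maximal globally hyperbolic vacuum space-time with Cauchy surface $\Sigma$, and let $X$ satisfy (1.1). For every $p\in M$,*
$$t_+(p)=\min_{\ell\ni p}\tau_+(\ell),\qquad t_-(p)=\max_{\ell\ni p}\tau_-(\ell). \tag{1.3}$$
*Consequently the following are equivalent:*

1. *$X$ is complete in $M$.*
2. *The Hamiltonian flow of (1.2) is complete.*
3. *For some $\epsilon>0$, every light ray contains a point whose orbit is defined on $[-\epsilon,\epsilon]$.*

Every light ray meets $\Sigma$, so the equivalence of 1 and 3 contains the main theorem of [6]. Condition 2 answers the first question. It concerns an ordinary differential equation built from $(\gamma,N,Y)$, and it can be tested without solving the Einstein equations. The lapse $N$ may vanish or change sign.

The second question has the following answer.

**Theorem 1.2.** *Under the hypotheses of Theorem 1.1, $(M,g)$ is an open subset of a smooth vacuum space-time $(\tilde M,\tilde g)$ such that:*

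1. *$X$ extends to a solution $\tilde X$ of (1.1) on $\tilde M$.*
2. *The orbits of $\tilde X$ through the points of an open set of full measure are complete.*
3. *$\tilde M\ne M$ if and only if $X$ is incomplete in $M$.*

An inextendible globally hyperbolic vacuum space-time is the maximal development of any of its Cauchy surfaces. We thus obtain a completeness theorem with no hypothesis on the Cauchy surface or on the field.

**Corollary 1.3.** *If a globally hyperbolic vacuum space-time has no proper smooth vacuum extension, then all its Killing and homothetic vector fields are complete.*

Geodesic completeness is not required. It suffices, for instance, that some curvature invariant be unbounded along every incomplete timelike geodesic ray. Thus whenever a development is inextendible, as strong cosmic censorship asks, its Killing algebra is the Lie algebra of its isometry group.

Examples in Section 3 show that the exceptional null set in Theorem 1.2 cannot be avoided. They also show that Corollary 1.3 is false without field equations, even for compact $\Sigma$.

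Theorem 1.1 yields the following criteria, in which $r$ is the distance from a point of $\Sigma$. The terminology is defined in Section 4.

**Corollary 1.4.** *Assume the hypotheses of Theorem 1.1.*

1. *If $(\Sigma,\gamma)$ is complete and $|N|+|Y|\le F(r)$ for an Osgood function $F$, for example $F(r)=C(1+r)$, then $X$ is complete.*
2. *Suppose that $\lambda=0$, that $(\Sigma,\gamma)$ is complete, and that*
$$|K|+(1+r)\big(|\mathrm{Riem}(\gamma)|+|DK|\big)\le\kappa(r) \tag{1.4}$$
*for a non-increasing integrable function $\kappa$ on $[0,\infty)$. Then every solution of (1.1) is complete.*
3. *If $(\Sigma,\gamma,N,Y)$ has a regular completion $\bar\Sigma$, then $X$ is complete if and only if $\bar N=0$ on $\partial\bar\Sigma$ and $Y$ is tangent to $\partial\bar\Sigma$.*

Part 1 needs no curvature bound, and its growth condition is optimal. It allows cylindrical ends on which $N$ and $Y$ are bounded, as in the degenerate Kerr black hole. Part 2 covers the pointwise fall-off conditions of [6] with two fewer derivatives, and it requires no coordinates at infinity. Part 3 shows that the tangency condition imposed on black hole exteriors in [6] is also necessary. It applies to smoothly compactifiable hyperboloidal data as well.

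The field equations enter the proof of (1.3), and the construction of $\tilde M$, only through Proposition 2.1. Both therefore remain valid for any matter model for which that proposition holds.

## 2 Proof of Theorem 1.1

A *development* of connected vacuum data is a vacuum space-time in which the data are induced on a Cauchy surface. Besides standard causality theory [14, Chapter 14], we use two results.

* There is a *maximal* development. Every other development embeds into it by an isometry which preserves the time orientation and is compatible with the embeddings of the data ([5]; see [16, 17] for detailed proofs).
* Every Cauchy surface is the zero set of a smooth function with timelike gradient which maps each inextendible causal curve onto $\mathbb R$ [2, Theorem 1.2].

Recall also that a local isometry of a connected manifold is determined by its 1-jet at one point. It follows that a development $M'$ containing the maximal development $M$ equals $M$: the embedding $M'\to M$ is injective and restricts to the identity on $M$.

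Define the *shadow* of $p\in M$ by
$$S(p)=\big(J^+(p)\cup J^-(p)\big)\cap\Sigma .$$
We begin with a local lower bound on the lifetime.

**Proposition 2.1.** *For every compact $C\subset\Sigma$ there is $\delta>0$ such that $t_+(p)\ge\delta$ whenever $S(p)\subset C$.*

The points $p$ in question need not lie in a compact subset of $M$. As in [6], the idea is to extend the local flow by uniqueness of maximal developments. Here this is done over a relatively compact part of $\Sigma$.

We need two properties of shadows.

**(a)** The union of the shadows of the points of a compact set is compact. This is a standard consequence of global hyperbolicity.

**(b)** If $p_i\to p$ and all $S(p_i)$ lie in a closed set $C$, then $S(p)\subset C$. Indeed, each $x\in S(p)$ lies on a causal geodesic through $p$. That geodesic crosses $\Sigma$ transversally, so nearby causal geodesics through the $p_i$ cross $\Sigma$ at points tending to $x$.

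For a connected open set $U\subset\Sigma$ put $D(U)=\{p:S(p)\subset U\}$. This set is open, by (a) and closedness of the causal relation. A causal segment from $p\in D(U)$ to $\Sigma$ stays in $D(U)$, because shadows shrink along it. Hence $D(U)$ is a development of the data on $U$.

The next lemma is a version of [6, Proposition 2.4]. We include a direct proof valid for all $n$ and $\lambda$.

**Lemma 2.2.** *Let $\Sigma'$ be any Cauchy surface of $M$, and let $U\subset\Sigma'$ be open and connected. Then $D(U)$, defined using $\Sigma'$, is the maximal development of the data on $U$.*

**Proof.** We use the following observation. If $\Gamma$ is an inextendible causal curve in a space-time and $W$ is open, then $\Gamma$ restricted to any component of $\Gamma^{-1}(W)$ is inextendible in $W$.

First embed $M$ in the maximal development $M'$ of $\Sigma'$. An inextendible causal curve $\Gamma$ in $M'$ crosses $\Sigma'$ exactly once, and each component of $\Gamma^{-1}(M)$ contains such a crossing. So there is exactly one component, and $\Gamma$ crosses $\Sigma$ exactly once. Thus $M'$ is a development of $\Sigma$, and $M'=M$.

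Now let $j:D(U)\to M_U$ be the embedding into the maximal development of $U$. Glue $M$ and $M_U$ along $j$ to obtain $M''$. This manifold is Hausdorff provided the graph of $j$ is closed in $M\times M_U$.

Suppose that $p_i\in D(U)$, $p_i\to p$ and $j(p_i)\to p'$. By (a) in $M_U$, the shadows of the $j(p_i)$ lie in a compact subset of $U$. These shadows contain those of the $p_i$. By (b), $p\in D(U)$, and hence $p'=j(p)$. So $M''$ is a vacuum space-time.

Let $\Gamma$ be an inextendible causal curve in $M''$. Each component $I$ of $\Gamma^{-1}(M)$ contains exactly one parameter at which $\Gamma$ crosses $\Sigma'$. The same holds for each component $J$ of $\Gamma^{-1}(M_U)$. If $I\cap J\neq\emptyset$, then $I\cap J$ is a component of $\Gamma^{-1}(D(U))$ and contains a crossing, so the two parameters agree.

These intervals cover the connected domain of $\Gamma$, so $\Gamma$ crosses $\Sigma'$ exactly once. Therefore $M''$ is a development of $\Sigma'$. It follows that $M''=M$, which means that $j$ is onto. $\square$

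**Proof of Proposition 2.1.** Choose a connected, relatively compact open set $U\subset\Sigma$ containing $C$, and a compact neighbourhood $V$ of $\bar U$ in $M$. Let $\chi\in C_c^\infty(M)$ equal $1$ near $V$, and let $\theta_s$ be the flow of $\chi X$. Write $\Sigma=\{t=0\}$, with $t$ as in [2].

The function $t\circ\theta_{-s}$ equals $t$ outside a fixed compact set and tends to $t$ in $C^1$ as $s\to0$. Hence there is $\delta>0$ such that for $|s|<\delta$ this function has timelike gradient and $\theta_s=\phi_s$ on $V$. Since $t\circ\theta_{-s}-t$ is bounded, the zero set $\theta_s(\Sigma)$ is a Cauchy surface. It contains $\phi_s(U)$ as an open subset.

We have $\phi_s^*g=e^{2cs}g$ and $c\lambda=0$. So $(D(U),e^{2cs}g)$ is a development of the data on $\phi_s(U)$. Lemma 2.2 gives embeddings, preserving the time orientation, with
$$\Phi_s:D(U)\to M,\qquad \Phi_s^*g=e^{2cs}g,\qquad \Phi_s|_U=\phi_s|_U .$$
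The maps $\Phi_s$ and $\phi_s$ have the same 1-jets along $U$. They therefore agree on a connected open set $O\subset V\cap D(U)$ which meets $U$ and does not depend on $s$. Also, $\Phi_0$ is the inclusion.

The map $(s,q)\mapsto\Phi_s(q)$ is smooth. Indeed, suppose that the 1-jet of $\Phi_s$ at some $q$ depends smoothly on $s$. Then
$$\Phi_s(\exp_qv)=\exp_{\Phi_s(q)}(d_q\Phi_s\,v)$$
gives joint smoothness on every convex neighbourhood of $q$ in $D(U)$. The set of such $q$ is thus open and closed, and it contains $O$.

Differentiating $\Phi_s^*g=e^{2cs}g$ in $s$ shows that $(d\Phi_s)^{-1}\partial_s\Phi_s$ satisfies (1.1). So does $\Phi_s^*X$. Their difference is a Killing field which vanishes on $O$, hence on $D(U)$. Therefore $\partial_s\Phi_s=X\circ\Phi_s$ for $|s|<\delta$, and $t_+\ge\delta$ on $D(U)$. $\square$

Next we identify the motion of light rays under the flow. Let $\mathcal C\subset T^*M$ be the set of covectors $g(k,\cdot)$ with $k$ future null. Define $\pi:\mathcal C\to T^*\Sigma\setminus0$ by following the geodesic to $\Sigma$ and restricting the covector to $T\Sigma$. This is a smooth submersion. The cotangent lift $\hat\phi_s$ of $\phi_s$ preserves $\mathcal C$.

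The following is the usual symplectic description of light rays; see [11], and [18] for the stationary case.

**Lemma 2.3.** *If $\alpha\in\mathcal C$ lies over $p$, then $s\mapsto\pi(\hat\phi_s\alpha)$ solves Hamilton's equations for $H$ on $(t_-(p),t_+(p))$.*

**Proof.** The lift $\hat\phi_s$ is generated by the Hamiltonian field $V_h$ of $h(\alpha)=\alpha(X)$. By (1.1), $h$ is constant along null geodesics. Over $\Sigma$ we have $k=|\xi|e_0+\xi^\sharp$, so $g(k,X)=H(x,\xi)$. Thus $h=H\circ\pi$ on $\mathcal C$.

The canonical symplectic forms satisfy $\pi^*\omega_\Sigma=\omega_M|_{\mathcal C}$. This holds because the tautological forms agree on $\mathcal C|_\Sigma$, while the geodesic vector field preserves $\omega_M|_{\mathcal C}$ and lies in its kernel. For $w\in T\mathcal C$ we obtain
$$\omega_\Sigma(d\pi V_h,d\pi\,w)=\omega_M(V_h,w)=dh(w)=dH(d\pi\,w).$$
As $\pi$ is a submersion, $d\pi V_h=V_H$. $\square$

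**Lemma 2.4.** *For every compact $C\subset\Sigma$ there is a compact $C'\subset\Sigma$ which contains every compact set $S\subset\Sigma$ with $\partial S\subset C$.*

**Proof.** We may assume $C\neq\emptyset$. Let $W$ be a relatively compact open neighbourhood of $C$. Since $\Sigma$ is connected, every component of $\Sigma\setminus C$ meets $W$. Only finitely many components meet the compact set $\partial W$, and the others lie in $W$. Hence the union of $C$ with all relatively compact components has compact closure $C'$.

If $S$ meets a component of $\Sigma\setminus C$, it contains that component, which is then relatively compact. So $S\subset C'$. $\square$

**Proof of Theorem 1.1.** Lifetimes of integral curves are lower semicontinuous, and the light rays through $p$ form a sphere. So the minimum in (1.3) is attained. By Lemma 2.3 it is at least $t_+(p)$.

Suppose that it is strictly larger. Then $t_+(p)$ is finite, and the Hamiltonian trajectories of all rays through $p$ exist on $[0,t_+(p)]$. On this interval their base points lie in one compact set $C\subset\Sigma$. By Lemma 2.3, for $0\le s<t_+(p)$ every light ray through $\phi_s(p)$ meets $\Sigma$ in $C$.

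A point of $\partial S(q)$ is causally but not chronologically related to $q$, so it lies on a light ray through $q$. Hence $\partial S(\phi_s(p))\subset C$, and Lemma 2.4 gives $S(\phi_s(p))\subset C'$. By Proposition 2.1 there is $\delta>0$ with
$$t_+(p)-s=t_+(\phi_s(p))\ge\delta\qquad\text{for all }0\le s<t_+(p),$$
which is impossible. This proves the first formula in (1.3). The second follows on replacing $X$ by $-X$.

Clearly 1 implies 3. If 3 holds, then by (1.3) every Hamiltonian trajectory exists on $[-\epsilon,\epsilon]$, which gives 2. Finally, 2 implies 1 by (1.3). $\square$

## 3 Proof of Theorem 1.2

Every vector field can be completed on a possibly non-Hausdorff manifold [15, 10]. We shall find a Hausdorff open subset of that completion which contains $M$ and almost all of the complete orbits. The obstruction to the Hausdorff property is discontinuity of the lifetime, so this is what has to be controlled.

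Let $R_\pm$ be the set of points having a neighbourhood on which $t_\pm$ is finite and continuous. These open sets are invariant under the flow, because $t_\pm\circ\phi_s=t_\pm-s$.

**Proposition 3.1.** *The open set $G_+=R_+\cup\operatorname{int}\{t_+=\infty\}$ has full measure in $M$. If $t_+\not\equiv\infty$, then $R_+\ne\emptyset$.*

The proof takes three lemmas. In them we write $T=t_+$ and $M_a=\{T>a\}$. The first is a variant of [6, Lemma 2.5].

**Lemma 3.2.** *If $y\in J^+(q)\cap J^-(p)$, then $T(y)\ge\min(T(q),T(p))$.*

**Proof.** Let $\Gamma$ be a causal segment from $q$ to $p$ through $y$. The lower semicontinuous function $T$ attains its minimum $\sigma$ on $\Gamma$ at some point $z$. Suppose that $\sigma<\min(T(q),T(p))$. For $0\le s<\sigma$ the curve $\phi_s(\Gamma)$ is causal, so
$$\phi_s(z)\in J^+\big(\phi_{[0,\sigma]}(q)\big)\cap J^-\big(\phi_{[0,\sigma]}(p)\big).$$
This set is compact by global hyperbolicity. The orbit of $z$ therefore continues beyond $\sigma$, a contradiction. $\square$

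The second lemma uses a theorem of Chabrillac and Crouzeix [4]: *a real function on $\mathbb R^m$ which is non-decreasing in each variable is Fréchet differentiable almost everywhere.* Apply it in coordinate boxes whose coordinate vectors are all future timelike. It shows that a function which is non-decreasing along future causal curves is differentiable almost everywhere, as is also noted in [12]. The same holds for non-increasing functions. Recall also that achronal sets have measure zero, since locally they lie in Lipschitz graphs.

**Lemma 3.3.** *For almost every $x\in M$, either $T\equiv\infty$ near $x$, or $T$ is finite near $x$ and differentiable at $x$.*

**Proof.** Let $A=\{T=\infty\}$. By Lemma 3.2, $A$ contains the open set $I^+(A)\cap I^-(A)$. The rest of $A$ lies in the achronal sets $A\setminus I^\pm(A)$, so it is null.

Let $a>0$ be rational. By Lemma 3.2, $\min(T,a)$ is non-increasing along future causal curves in $I^+(M_a)$, and non-decreasing along them in $I^-(M_a)$. It is therefore differentiable almost everywhere in these open sets. If $x$ is such a point of differentiability and $T(x)<a$, then $T<a$ near $x$ and $T$ is differentiable at $x$.

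Letting $a$ vary, we are left only with
$$E=\{x:\ T(x)<\infty,\ \ T\le T(x)\text{ on }I^+(x)\cup I^-(x)\}.$$
The set $E\setminus I^+(E)$ is achronal. The set $I^+(E)$ is a countable union of sets $I^+(x_i)$ with $x_i\in E$. Chronologically related points of $E$ have the same value of $T$, so $E\cap I^+(x_i)\subset\{T=T(x_i)\}$.

Each of these level sets is Borel, contains no zero of $X$, and meets every orbit at most once. By Fubini's theorem in flow boxes it is null. Hence $E$ is null. $\square$

The third lemma is where Theorem 1.1 is used.

**Lemma 3.4.** *If $T$ is finite near $x$ and differentiable at $x$, then $x\in R_+$.*

**Proof.** Put $s=T(x)$, and call a light ray *short* if $\tau_+(\ell)\le s$. By (1.3),
$$M\setminus M_s\ \text{is the union of the short rays.} \tag{3.1}$$

*Step 1: short rays near $x$ are not orthogonal to $X$.* Let $P=\ker d_xT$. Since $d_xT(X)=-1$, this is a hyperplane which does not contain $X$.

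The hyperplane $P$ contains no timelike vector $v$. Otherwise, for small $\epsilon>0$, the vectors $\pm v-\epsilon X$ would be timelike with opposite orientations, and $d_xT$ would be positive on both. Then $M_s$ would meet both $I^+(x)$ and $I^-(x)$, contradicting Lemma 3.2.

It follows that $d_xT$ is positive on some timelike vector, so some $q\in M_s$ is chronologically related to $x$. We assume $q\in I^-(x)$. In the other case, interchange future and past below.

Let $k$ be tangent at $x$ to a short ray. By (3.1), the restriction of $T$ to this ray has a maximum at $x$, so $k\in P$. If some $w\in P$ had $g(w,k)\ne0$, then $k+\epsilon w$ would be timelike for a suitable small $\epsilon$. Hence $P=k^\perp$, and $g(X,k)\neq0$.

By lower semicontinuity of $\tau_+$, the directions of short rays form a closed subset of the sphere bundle of null directions. So $x$ has an open neighbourhood $B\subset I^+(q)$ such that $g(X,k)\ne0$ for every short ray through a point of $B$.

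*Step 2: $T$ is continuous at every $y\in B$ with $T(y)=s$.* Suppose not. As $T$ is lower semicontinuous, there are $\eta>0$ and $y_j\to y$ with $T(y_j)\ge s+\eta$. For small $|\sigma|$ and large $j$ we have $\phi_\sigma(y_j)\in M_s$. Thus
$$\phi_\sigma(y)\in\overline{M_s}\qquad\text{for all small }|\sigma|. \tag{3.2}$$

By (3.1) there is a short ray through $y$. Let $k$ be its tangent at $y$. Choose $z\in B$ on this ray, to the past of $y$ and within a convex neighbourhood of $y$.

Near $y$, the local future light cone of $z$ is a smooth hypersurface, with tangent space $k^\perp$ at $y$. One side of it lies in $I^+(z)$. By Step 1, $X$ is transverse to it at $y$, so $\phi_\sigma(y)\in I^+(z)$ for small $\sigma$ of one sign.

By (3.2), the open set $I^+(z)$ then meets $M_s$. Since also $z\in I^+(q)$, Lemma 3.2 gives $z\in M_s$. This contradicts (3.1).

*Step 3: conclusion.* The function $T$ is continuous at $x$. So for every $y$ close to $x$ the number $\sigma=T(y)-s$ is small, and $\phi_\sigma(y)$ is defined and lies in $B$. We have $T(\phi_\sigma(y))=s$, so $T$ is continuous at $\phi_\sigma(y)$ by Step 2. With this $\sigma$ fixed, $T=T\circ\phi_\sigma+\sigma$ near $y$. Hence $T$ is continuous at $y$. $\square$

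**Proof of Proposition 3.1.** The first assertion follows from Lemmas 3.3 and 3.4. If $T(p)<\infty$, then by Lemma 3.2 we have $T\le T(p)$ on at least one of $I^+(p)$ and $I^-(p)$. So $\{T<\infty\}$ has positive measure, and $R_+\neq\emptyset$. $\square$

Applying the proposition to $-X$ gives the same statements for $R_-$ and $G_-=R_-\cup\operatorname{int}\{t_-=-\infty\}$.

**Proof of Theorem 1.2.** Set $a_\pm=\pm\infty$ on $R_\pm$, and $a_\pm=t_\pm$ elsewhere. Then $a_+$ is lower semicontinuous, $a_-$ is upper semicontinuous, and $a_\pm\circ\phi_\sigma=a_\pm-\sigma$. For $u\in\mathbb R$ consider the open set
$$W_u=\{p\in M:\ a_-(p)<u<a_+(p)\},$$
equipped with the metric $e^{2cu}g$ and the field $X$.

Let $\tilde M$ be the disjoint union of the $W_u$, with $p\in W_u$ identified with $\phi_{u-v}(p)\in W_v$ whenever $\phi_{u-v}(p)$ is defined. By the flow property this is an equivalence relation. Write $[u,p]$ for the class of $p\in W_u$.

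The identifications are isometries between open sets, and they preserve $X$ and the time orientation. So $\tilde M$ is a possibly non-Hausdorff manifold with a smooth vacuum metric $\tilde g$ and a field $\tilde X$ satisfying (1.1). It contains $M=W_0$ as an open subset. It is second countable, because the $W_u$ with rational $u$ cover it. The curves
$$u\mapsto[u,p],\qquad a_-(p)<u<a_+(p), \tag{3.3}$$
are integral curves of $\tilde X$, and they join every point to $M$. Hence $\tilde M$ is connected. Note that $[u,p]\in M$ exactly when $t_-(p)<u<t_+(p)$.

We now show that $\tilde M$ is Hausdorff. Suppose that $[u,p]$ and $[v,q]$ have no disjoint neighbourhoods, with $\sigma=u-v\ge0$. Then there are $p_j\to p$ with $\phi_\sigma(p_j)\to q$. If $\phi_\sigma(p)$ or $\phi_{-\sigma}(q)$ is defined, then $q=\phi_\sigma(p)$ and the two points coincide.

Otherwise $t_+(p)\le\sigma$ and $t_-(q)\ge-\sigma$. In that case
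$$\liminf t_+(p_j)=\sigma+\liminf t_+(\phi_\sigma(p_j))\ge\sigma+t_+(q)>t_+(p).$$
So $p\notin R_+$, and therefore $u<t_+(p)\le\sigma$. In the same way $q\notin R_-$, and $v>t_-(q)\ge-\sigma$. Since $\sigma=u-v$, these inequalities give
$$0<u<t_+(p),\qquad t_-(q)<v<0 .$$
Both points thus lie in the open Hausdorff subset $M$, and again they coincide.

For $p\in G=G_+\cap G_-$ the curve (3.3) is defined on all of $\mathbb R$. The union of these complete orbits is open, and it contains $W_u\cap G$ for each $u$. By Proposition 3.1 it has full measure.

If $X$ is complete, then $\tilde M=M$. If it is not, Proposition 3.1 provides a point $p$ in $R_+$ or in $R_-$. Then $[t_+(p),p]$, respectively $[t_-(p),p]$, belongs to $\tilde M\setminus M$. $\square$

**Remarks.**

**1.** *The null set cannot be removed.* Let $\Sigma$ be the connected double cover of Euclidean $\mathbb R^3\setminus\{x=y=0\}$, with $K=0$, $N=0$ and $Y=\partial_x$. These are Killing initial data, so they determine a Killing field $X$ on the maximal development [13, 1].

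Let $p$ lie over $(-1,0,0)$, and let $p_\epsilon$ be the nearby point over $(-1,\epsilon,0)$. As $\epsilon\to0^+$ and $\epsilon\to0^-$, the points $\phi_2(p_\epsilon)$ tend to the two different points over $(1,0,0)$. Flows are continuous, so the orbit of $p$ is incomplete in every Hausdorff extension to which $X$ extends smoothly.

**2.** *The field equations cannot be dropped.* We construct an inextendible globally hyperbolic space-time with an incomplete Killing field tangent to a compact Cauchy surface.

Let $f:S^1\to(1,2)$ have Lipschitz constant at most $1/2$ and be monotone on no interval. Every arc then contains a subarc on which the maximum of $f$ exceeds both end values. Choose such subarcs $[a_k,b_k]$, $k\ge1$, with maximum points $x_k$ dense in $S^1$. Put $m_k=f(x_k)$, and choose
$$0<\epsilon_k<\min\{2^{-k},\,m_k-f(a_k),\,m_k-f(b_k)\}.$$
Let $\omega_k:(-\infty,m_k)\to[0,2^{-k}]$ be smooth and convex, with $\omega_k=0$ for $t\le m_k-\epsilon_k$ and $\omega_k''\to\infty$ as $t\to m_k$. On
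$$M=\{(t,x,z)\in\mathbb R\times S^1\times\mathbb T^{n-1}:\ t<f(x)\}$$
set $w_k=\omega_k(t)$ for $x\in(a_k,b_k)$, and $w_k=0$ elsewhere. Each $w_k$ is smooth and is supported where $f(x)-t\le\epsilon_k$. So $w=\sum w_k$ is a locally finite sum, with $0\le w\le1$ and $\partial_xw=0$.

The metric $g=e^{2w}(-dt^2+dx^2+dz^2)$ has the compact Cauchy surface $\{t=0\}$. The Killing field $\partial_x$ is incomplete wherever $t>\min f$. The scalar curvature
$$e^{-2w}\big(2n\,\partial_t^2w+n(n-1)(\partial_tw)^2\big)$$
tends to infinity as $(t,x)\to(m_k,x_k)$. Light rays are straight lines, and they are all past complete. Those whose future end has $(t,x)=(m_k,x_k)$ for some $k$ form a dense set; call them singular.

Suppose that $M'$ is a proper smooth extension. Past-directed null geodesics cannot leave $M$. Chronologically related points are joined by broken null geodesics, so $M$ contains its chronological past in $M'$.

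Some null geodesic $\Gamma:[0,1]\to M'$ starts in $M$ and first leaves it at $p=\Gamma(1)$, and it must be future-directed. Perturb it to a null geodesic $\Gamma'$ with $\Gamma'(0)\in M$ and $\Gamma'(1)\in I^+(p)$. By density we may assume that $\Gamma'$ starts along a singular ray. The curvature is bounded on $\Gamma'([0,1])$, so $\Gamma'$ does not leave $M$. Then $p\in I^-(M)\subset M$, a contradiction.

## 4 Proof of Corollary 1.4

We first define the terms used in the statement.

**Definition 4.1.** An *Osgood function* is a continuous non-decreasing function $F:[0,\infty)\to(0,\infty)$ with $\int_0^\infty dr/F(r)=\infty$.

**Definition 4.2.** A *regular completion* of $(\Sigma,\gamma,N,Y)$ is a smooth manifold with boundary $\bar\Sigma$ whose interior is $\Sigma$, together with a smooth function $\Omega>0$ on $\Sigma$, such that:

1. The fields $\bar\gamma=\Omega^2\gamma$, $\bar N=\Omega N$ and $Y$ extend smoothly to $\bar\Sigma$, and $\bar\gamma$ is a Riemannian metric which makes $\bar\Sigma$ a complete metric space.
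2. We have $|\bar N|+|Y|_{\bar\gamma}\le F(\bar r)$, where $F$ is an Osgood function and $\bar r$ is the $\bar\gamma$-distance from a point.

The boundary may be empty or non-compact.

For a black hole exterior one takes $\Omega=1$. For hyperboloidal data one takes the compactifying factor.

**Proof of Corollary 1.4.** Part 1 is the case $\Omega=1$, $\partial\bar\Sigma=\emptyset$ of part 3, so we begin with part 3. Let $\nu$ be the inward unit normal of $\partial\bar\Sigma$. We prove the sharper statement
$$t_+\equiv\infty\quad\Longleftrightarrow\quad\bar\gamma(Y,\nu)\ge|\bar N|\ \text{ on }\partial\bar\Sigma. \tag{4.1}$$
Applied to $X$ and $-X$, this gives part 3.

We have $H=\xi(Y)-\bar N|\xi|_{\bar\gamma}$. So, with norms and duals taken in $\bar\gamma$, the base point of a trajectory obeys
$$\dot x=Y-\bar N\,\xi^\sharp/|\xi| . \tag{4.2}$$

Assume the inequality in (4.1), and suppose that some trajectory has finite forward lifetime $\tau$. The function $L(s)=\bar r(x(0))+\int_0^s|\dot x|$ satisfies $\dot L\le F(L)$, so it is bounded on $[0,\tau)$. By completeness, $x(s)$ converges to some $x_*\in\bar\Sigma$.

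By homogeneity, $\frac{d}{ds}\log|\xi|$ is bounded while $x$ stays in a compact set. The trajectory could therefore be continued if $x_*$ were in $\Sigma$. Hence $x_*\in\partial\bar\Sigma$.

Near $x_*$ let $\rho\ge0$ be a boundary defining function with $\nabla\rho=\nu$ on the boundary. The Lipschitz function $d\rho(Y)-|\bar N||d\rho|$ is non-negative where $\rho=0$. So (4.2) gives $\dot\rho\ge-C\rho$, and $\rho$ cannot tend to zero in finite time. This contradiction shows that $\tau_+\equiv\infty$, and (1.3) gives $t_+\equiv\infty$.

Conversely, suppose that $\bar\gamma(Y,\nu)<|\bar N|$ at a boundary point. Choose $\xi=\pm\nu^\flat$ there so that (4.2) gives $\bar\gamma(\dot x,\nu)=\bar\gamma(Y,\nu)-|\bar N|<0$. Solving Hamilton's equations backwards produces a trajectory over $\Sigma$ which reaches the boundary in finite time. By (1.3), $t_+$ is finite along the corresponding light ray. This proves (4.1).

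For part 2, measure space-time tensors along $\Sigma$ with the positive definite metric $g+2e_0^\flat\otimes e_0^\flat$. Its covariant derivative in unit directions tangent to $\Sigma$ is bounded by $C|K|$.

Since $(1+r)\kappa(r)\le\kappa(0)+\int_0^\infty\kappa$, we have $|K|^2\le C\kappa/(1+r)$. The Gauss and Codazzi equations, together with $\mathrm{Ric}=0$ and (1.4), then give $|\mathrm{Riem}(g)|\le C\kappa/(1+r)$ on $\Sigma$. Moreover, solutions of (1.1) are affine vector fields, so $|\nabla\nabla X|\le C|\mathrm{Riem}(g)||X|$.

Along a minimizing $\gamma$-geodesic from the base point put $a=|X|/(1+r)$ and $b=|\nabla X|$. These functions are locally Lipschitz, and almost everywhere
$$a'\le\frac{b-a}{1+r}+C\kappa a,\qquad b'\le C\kappa\,(a+b).$$
Hence $m=\max(a,b)$ satisfies $m'\le2C\kappa m$ almost everywhere. As $\kappa$ is integrable, $m$ is bounded independently of the geodesic. Thus $|N|+|Y|\le C'(1+r)$, and part 1 applies. $\square$

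**Remarks.**

**1.** The example of incompleteness given in [6] is $X=\partial_t$ on the development of the unit hyperboloid in Minkowski space. In the Poincaré ball, with Euclidean radius $R$, one finds $\bar N=(1+R^2)/2$ and $Y=-R\,\partial_R$. The inequality in (4.1) holds with equality for $X$ and fails for $-X$. So the orbits are complete in one direction only.

**2.** The Osgood condition is optimal, even for flat space-times with $\gamma$ Euclidean. Let $F>0$ be continuous and non-decreasing, with $\int_0^\infty dr/F<\infty$. Choose a smooth function $\beta$ with $F(|y|)/4\le e^{\beta(y)}\le F(|y|)/2$. In Minkowski space let $\Sigma$ be the product of $\mathbb R^{n-1}$ with the curve
$$y\mapsto(t,x^1)=\int_0^y(\sinh\beta,\cosh\beta).$$
The induced metric is the Euclidean metric of $\mathbb R^n$. The Killing field $\partial_t-\partial_{x^1}$ has $N=e^\beta$ and $Y=-e^\beta\partial_y$, so $|N|+|Y|\le F(r)$.

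A trajectory with $\xi$ a positive multiple of $dy$ obeys $\dot y=-2e^\beta$, and it escapes to infinity in finite time. By Theorem 1.1, the Killing field of the maximal development determined by these data is incomplete.
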